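# Counting change points in heterogeneous Gaussian regression: the exact threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the jumps of a step function must be for their number to be recoverable from $n$ noisy observations. Suppose that there are at most $K\ge2$ jumps, that every segment contains at least $\ell=o(n)$ observations, and that the noise is standard Gaussian. The critical jump size $\Delta$ is given by
$$\Delta\sqrt\ell=\max\Big\{\sqrt{2\log(n/\ell)}+\sqrt{2\log K},\ 4\sqrt{\log K}\Big\}.$$
In units of $\sqrt{\log(n/\ell)}$, the constant is $\sqrt2$ for boundedly many jumps and $4$ for the largest possible number. The constants $4$ and $12$ had been thought likely to be optimal in these two cases. A phase transition occurs at $K=(n/\ell)^{0.299\ldots}$. The threshold is attained by an estimator that knows none of $\Delta,\ell,K$, is a lower confidence bound in finite samples, and runs in nearly linear time.

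For vanishing jumps we also find the exact effect of a heterogeneous variance. If the variance jumps together with the mean, $\Delta$ is replaced by a Fisher distance. If it is an unknown nuisance that may change at every observation, $\Delta$ is multiplied by the square root of the Fisher information of the pooled noise.

*Keywords:* minimax testing theory, number of change points, heterogeneous Gaussian regression, sharp constants.

*AMS classification numbers:* Primary 62G10, 62C20; Secondary 62G08, 62G15.

## 1 Introduction

Consider independent observations
$$Y_i=\mu_i+\sigma_iZ_i,\qquad Z_i\sim\mathcal N(0,1),\qquad i=1,\dots,n,\tag{1}$$
where the mean is a step function. The first decision in any segmentation of such data is the number of change points. We find the signal strength at which this decision becomes possible, and how it depends on the variance.

Enikeeva, Munk and Werner [8] computed the detection boundary for a single bump when the variance jumps by a known amount along with the mean. Among the problems they left open are the following two.

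1. **Multiple jumps.** For constant variance, Frick, Munk and Sieling [9] gave sufficient conditions for recovering the number of jumps, with constants $4$ and $12$. These were considered likely to be optimal in [8], but lower bounds were missing, and the heterogeneous case was open.
2. **Nuisance variance.** No minimax theory was available when the variance may change but need not.

We solve the first problem for constant variance, and both problems for vanishing jumps under heterogeneous variance.

### 1.1 Applications

Counting is often the aim of the analysis, as for gating events in ion channel recordings or breakpoints in copy number profiles. In the former the noise level follows the state of the channel, so it carries information. In other data, such as financial returns, it also moves for reasons unrelated to the mean. See [8, 16] for examples.

### 1.2 Detailed setting and scope of this paper

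A *change point* is an index $\tau$ at which the parameter of interest differs between $\tau$ and $\tau+1$. The true number of change points is $K_0$. Let $K=K_n\ge2$ and $\ell=\ell_n$ be integers with
$$(K+1)\ell\le n,\qquad L:=\log(n/\ell)\to\infty .$$
A signal is *admissible* if $K_0\le K$ and all segments, including the first and the last, contain at least $\ell$ observations. Its *strength* $s$ is defined in three models.

**HOM (homogeneous variance).** Here $\sigma_i=\sigma$ is known. The signal has strength $s$ if every jump has size at least $s\sigma/\sqrt\ell$.

**INF (informative variance).** The pair $(\mu_i,\sigma_i)$ is an unknown step function, and we count its changes. The signal has strength $s$ if every jump has length at least $s/\sqrt\ell$ in the Fisher metric $(d\mu^2+2\,d\sigma^2)/\sigma^2$. We assume $\ell/L\to\infty$, so that critical jumps vanish.

**NUI (nuisance variance).** We count changes of the mean only. The $\sigma_i>0$ are independent of each other and of the $Z_i$, with arbitrary unknown laws. This includes every deterministic variance profile. We assume $\log n=O(L)$. Let $f_i$ be the density of $\sigma_iZ_i$. For an interval $J$ put
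$$\lambda_J=\sum_{i\in J}f_i,\qquad \mathcal J(J;r)=\int_{|y|>r}\frac{\lambda_J'(y)^2}{\lambda_J(y)}\,dy .$$
Thus $\mathcal J(J;0)$ is $|J|$ times the Fisher information of the pooled noise on $J$. Fix any sequence $\eta_n\to0$. The signal has strength $s$ if for each segment $k$ there is a number $\Delta_k>0$, not exceeding either adjacent jump, with $|\log\Delta_k|=O(\log n)$ and
$$\Delta_k^2\,\mathcal J(J;\Delta_k/\eta_n)\ge s^2|J|/\ell\quad\text{for all intervals $J$ in the segment with }|J|\ge\eta_n\ell .\tag{2}$$
The truncation in (2) is negligible when $\Delta_k/\eta_n$ is small compared with the smallest noise level in the segment (Lemma A.1).

### 1.3 Analytical tools and literature review

**Homogeneous variance.** The study of $K_0$ as a model selection problem goes back to Yao [21]. For one bump, the sharp constant $\sqrt2$ is classical [1, 4, 7]. For many changes, the critical order of the signal strength is known [18, 19]. Verzelen et al. [18, Section 6.3] leave the exact constant open and conjecture that general signals are harder than isolated segments.

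The closest result is that of Jang and Walther [14]. They determine, with sharp constants, when a significant interval can be placed around each of many changes. For adjacent segments of length $\ell$ their condition reads $s\ge2\sqrt L+2\sqrt{\log K}$ to first order. At that strength the intervals may extend over both adjacent segments and overlap, so the condition does not by itself yield $K_0$. It also exceeds our threshold unless $\log K\sim L$.

Ke, Jin and Fan [15] obtain a phase diagram for a different problem, the Hamming recovery of the positions of randomly placed jumps. The form of the first term of our threshold is familiar from variable selection [3].

**Heterogeneous variance.** Pein, Sieling and Munk [16] treat a nuisance variance that is constant on segments, and leave the optimal constant open. Fryzlewicz [10] obtains valid inference under general heterogeneity from signs. That an unknown symmetric density need not cost efficiency in location estimation is due to Stone [17]; see [2] for nuisance parameters that vary between observations. Recent work allows arbitrary variances or density shapes, with bounds up to logarithmic or constant factors [5, 11, 20].

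**Tools.** As in [9], we minimize the number of changes subject to a multiscale test. Our test differs in two ways. It pools evidence across the candidate's change points, and it uses a smaller critical value near them. A matching argument shows that these two modifications are enough.

For NUI we combine the exponential supermartingale of de la Peña [6] with a finite-difference form of score matching [13], learned by the online gradient method of [12]. A rough preliminary localization compares counts in mirrored intervals, as in [5].

### 1.4 Organization of the paper

Section 2 states the main results. Section 3 gives general lower and upper bounds, and Sections 4 and 5 apply them to the three models. Section 6 lists open questions. All proofs are in the Appendix.

## 2 Overview of results

Define
$$s^*=\max\Big\{\sqrt{2L}+\sqrt{2\log K},\ 4\sqrt{\log K}\Big\}.\tag{3}$$
Since $\log K\le L$, we have $\sqrt{2L}\le s^*\le4\sqrt L$. Throughout, $\varepsilon\in(0,1/4)$ is fixed.

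**Theorem 2.1 (upper bound).** *In each of the three models and for each $\alpha\in(0,1)$ there is an estimator $\hat K$, not depending on $\ell$, $K$ or $s$, with the following properties.*

*(a) For every $n\ge2$ and every step signal, admissible or not, $\mathbb P(\hat K\le K_0)\ge1-\alpha$. In NUI this holds for all independent errors with symmetric unimodal densities.*

*(b) If $\log(1/\alpha)=o(L)$, then $\mathbb P(\hat K=K_0)\ge1-\alpha-o(1)$, uniformly over admissible signals of strength $(1+\varepsilon)s^*$.*

Letting $\alpha\to0$ slowly gives a consistent estimator.

For the lower bound in NUI, let all $\sigma_i$ have a common law $G=G_n$. Let $f$ be the resulting noise density and $I(G)=\int f'^2/f<\infty$. Put $\Delta=s/\sqrt{\ell I(G)}$ and assume that the jumps are weak, in the sense that
$$\int_{|y|\le A\Delta}f'^2/f=o(I(G))\qquad\text{for every fixed }A.\tag{4}$$
For fixed $G$ this holds whenever $\Delta\to0$. For arbitrary $G_n$ supported in $[\sigma_{\min},\infty)$, it holds whenever $\Delta/\sigma_{\min}\to0$. Under (4), and if $|\log\Delta|=O(\log n)$, signals with jumps at least $\Delta$ satisfy (2) with strength $(1-o(1))s$, for a suitable $\eta_n$.

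**Theorem 2.2 (lower bound).** *Let $s\le(1-\varepsilon)s^*$. Consider the admissible signals of strength $s$ in HOM or INF. In NUI, consider the admissible signals with jumps at least $\Delta$, for any known $G$ satisfying (4). In each case*
$$\liminf_{n\to\infty}\ \inf_{\tilde K}\ \sup\ \mathbb P(\tilde K\ne K_0)\ge\tfrac12,$$
*where the infimum is over all estimators and the supremum over the class. If $\liminf\log K/L>0$, the limit equals $1$.*

So the boundary is $s=s^*$ in every row of Table 1.

**Table 1.** Strength of a mean jump $\Delta$. In the second row the variance jumps from $\sigma^2$ to $\sigma^2(1+\kappa^2)$. The last three rows concern vanishing jumps.

| Model | Strength $s$, to first order |
|---|---|
| HOM | $\sqrt\ell\,\Delta/\sigma$ |
| INF | $\sqrt\ell\,(\Delta^2/\sigma^2+\kappa^4/2)^{1/2}$ |
| NUI, variance constant on segments | $\sqrt\ell\,\Delta/\sigma$, with $\sigma$ the larger adjacent level |
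| NUI, $\sigma_i$ drawn from $G$ | $\sqrt{\ell I(G)}\,\Delta$ |

**Two regimes.** If $K=(n/\ell)^{\xi+o(1)}$ with $0\le\xi\le1$, then
$$\frac{s^*}{\sqrt L}\to\begin{cases}\sqrt2\,(1+\sqrt\xi),&\xi\le\xi_0,\\ 4\sqrt\xi,&\xi\ge\xi_0,\end{cases}\qquad \xi_0=\frac1{9-4\sqrt2}=0.299\ldots$$
For few changes, the hardest features are isolated bumps, which can hide in $n/\ell$ places. For many changes, the hardest feature is one weak jump between two visible ones. It has only half the energy of a bump, but it can hide in only about $K$ places. The end points of the curve are $\sqrt2$ and $4$, so neither of the constants in [9] is optimal.

**Informative variance.** If $\kappa^2\sigma/\Delta\to c$, the required mean jump shrinks by the factor $\sqrt{2/(2+c^2)}$. This is the factor found in [8] for one bump with known parameters. It therefore persists for any number of jumps with all parameters unknown.

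**Nuisance variance.** A variance that is constant on segments costs nothing beyond its local level, which gives the constant left open in [16] for vanishing jumps. For an irregular variance, the Cramér–Rao inequality and convexity give
$$1/\mathbb E\sigma_i^2\le I(G)\le\mathbb E\sigma_i^{-2}.$$
The left side governs unweighted averages, and the right side an oracle that knows every $\sigma_i$. If half of the $\sigma_i$ equal $1$ and the others tend to infinity, the left side tends to $0$ while $I(G)\to1/2$. Student noise, including Cauchy noise, is also covered.

## 3 General methodological results

### 3.1 Lower bounds

Let $(P_t)_{t\in[-1,3]}$ be mutually absolutely continuous laws, which may depend on $n$. Assume that, uniformly in $|t-t'|\le1$, under $P_t^{\otimes\ell}$,
$$\log\frac{dP_t^{\otimes\ell}}{dP_{t'}^{\otimes\ell}}\le\frac{(t-t')^2s^2}2+o_{\mathbb P}(L).\tag{LR}$$

**Theorem 3.1.** *Assume (LR) with $s\le(1-\varepsilon)s^*$. Then the conclusion of Theorem 2.2 holds for the laws $\bigotimes_iP_{t_i}$, where $(t_i)$ is admissible and has jumps of size at least $1$.*

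### 3.2 Upper bounds

For each dyadic $c\le n$, cut $\{1,\dots,n\}$ into consecutive *cells* of $c$ indices; the last cell may be incomplete. For each complete cell $C$ and parameter value $\vartheta$, let $e_C(\vartheta)\ge0$ be a statistic computed from the data in $C$. We call it the *evidence* against $\vartheta$, and require for some $B_c\ge1$ that
$$\mathbb E\exp e_C(\vartheta)\le B_c\quad\text{whenever the parameter equals $\vartheta$ throughout }C.\tag{E1}$$
Put
$$L_c=2+\log(n/c),\qquad m_c=\lceil\log L_c\rceil,\qquad z_c(x)=\log\big(4m_c^2L_c^2B_c^{m_c}x/\alpha\big).$$
A *window* is a union $W=(h,h']$ of at most $m_c$ consecutive cells.

A candidate set $S\subset\{1,\dots,n-1\}$ of change points divides the indices into *$S$-segments*. The window $W$ *touches* $S$ if $[h,h']$ meets $S\cup\{0,n\}$. Define
$$R_W(S)=\sum_{U}\ \inf_\vartheta\sum_{C\subset U\cap W}e_C(\vartheta),$$
where $U$ runs over the $S$-segments and $C$ over complete cells. The pair $(S,k)$ *passes at scale $c$* if $|S|\le k$ and every window satisfies
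$$R_W(S)\le\begin{cases}z_c(k+2)&\text{if $W$ touches }S,\\ z_c(n/c)&\text{otherwise.}\end{cases}$$
The estimator is
$$\hat K=\max_c\ \min\{k:\text{ some }(S,k)\text{ passes at scale }c\},\qquad \min\emptyset:=n.\tag{5}$$

Its power rests on a separation property. For an integer $M\ge5$, let $c(M)$ be the largest power of two not exceeding $\max(1,\ell/M^2)$. Let $\theta_0,\dots,\theta_{K_0}$ be the parameters of the true segments.

**(E2)** There are functions $\rho_k\ge0$ with $\rho_{k-1}+\rho_k\ge1$ such that the following holds for every $M\ge5$ and $\zeta>0$. With probability tending to one, uniformly over the class, all complete cells $C$ of size $c=c(M)$ inside any segment $k$, and all $\vartheta$, satisfy
$$\sqrt{2e_C(\vartheta)}+\sqrt{2e_C(\theta_k)}\ge s\sqrt{c/\ell}\ \rho_k(\vartheta)-\zeta\sqrt L .$$

**Theorem 3.2.** *Under (E1), the estimator (5) has property (a) of Theorem 2.1. If also $\log B_{c(M)}=O(\log L)$ for every $M$, and (E2) holds with $s=(1+\varepsilon)s^*$, then it has property (b).*

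The combinatorial core is the next lemma. A *pair* at a true change point $\tau$ is an interval $(\tau-a,\tau+b]$, with $a,b\ge1$, that lies in one $S$-segment and contains no other true change in its interior. Its *halves* have lengths $a$ and $b$, and its *weight* is $ab/(a+b)$.

**Lemma 3.3.** *Let the signal be admissible, $|S|<K_0$ and $M\ge5$. There is an interval $H=(h,h']$ of length at most $(2M+2)\ell$ that contains at most $M$ disjoint pairs such that one of the following holds.*

*(i) $[h,h']$ meets $S\cup\{0,n\}$, and $\sum\min(a,b)\ge(1-2/M)\ell$.*

*(ii) All halves have length at least $\ell$, and the total weight is at least $(1-1/M)\ell$.*

The two cases produce the two terms of (3).

## 4 Lower bounds for the detection boundary

Theorem 2.2 follows from Theorem 3.1 and the next result.

**Proposition 4.1.** *Let $s=O(\sqrt L)$. Condition (LR) holds for each of the following families.*

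- *HOM: $P_t=\mathcal N(ts\sigma/\sqrt\ell,\sigma^2)$.*
- *INF: any geodesic $(P_t)$ of Gaussian laws with speed $s/\sqrt\ell$ in the Fisher metric.*
- *NUI: the laws with densities $f(\cdot-t\Delta)$, under (4).*

Geodesics of this hyperbolic metric minimize length, so $|t-t'|\ge1$ gives a jump of the required size. The initial direction of the geodesic is arbitrary. The lower bound in INF therefore holds for every limiting ratio of the jumps in mean and variance.

## 5 Upper bounds for the detection boundary

Theorem 2.1 follows from Theorem 3.2 and Propositions 5.1 and 5.3.

### 5.1 Homogeneous and informative variance

Let $\bar Y_C$ and $S_C^2$ be the sample mean and the unbiased sample variance of a cell. In HOM put
$$e_C(\vartheta)=(1-1/L_c)\,\frac{c(\bar Y_C-\vartheta)^2}{2\sigma^2}.$$
In INF put $e_C=0$ for $c=1$, and otherwise
$$e_C(m,v)=(1-1/L_c)(c-1)\,\mathrm{KL}\big(\mathcal N(\bar Y_C,S_C^2)\,\|\,\mathcal N(m,v)\big).$$

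**Proposition 5.1.** *In both models (E1) holds with $B_c=2L_c^{3/2}$, and (E2) holds for signals of strength $s=O(\sqrt L)$.*

In both models the infima in $R_W(S)$ are explicit. Passing depends on $S$ only through the cell boundaries it contains and the cells it splits. For fixed $c$ and $k$, dynamic programming over the patterns of the last $m_c$ cells finds the smallest passing set, with $O(4^{m_c})$ states per cell. Passing is monotone in $k$, so bisection applies. Hence (5) takes $n(\log n)^{O(1)}$ operations.

### 5.2 Nuisance variance

Here the efficient score has to be learned, without any bound on the range of the variances.

Fix $x<x'$, an integer $p\ge10$ and $\gamma\in\{1/p,\dots,(p-1)/p\}$. Put $d=x'-x$, $\delta=1-\gamma$, and
$$r_j=2p^4d\,(1+1/p)^j,\qquad u_j=2p^3d/r_j .$$
For $j\ge0$ let $T_j$ be the odd function that, for $y\ge0$, vanishes outside $(r_j,r_{j+1})$ and inside equals
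$$\min\{1,\ p^2(y-r_j)/r_j,\ p^2(r_{j+1}-y)/r_j\}^2 .$$
Let
$$a_j(y)=T_j(y-x)-T_j(y-x'),\qquad b_j(y)=\gamma|T_j(y-x)|+\delta|T_j(y-x')| .$$
Number the observations of the cell $Y_1,\dots,Y_c$. Starting from $\beta_{1j}=0$, let $\beta_{i+1,j}$ be the projection onto $[0,u_j]$ of
$$\beta_{ij}+\frac{a_j(Y_i)-\beta_{ij}b_j(Y_i)}{1+\sum_{i'\le i}b_j(Y_{i'})}.$$
The function $h_i=\sum_j\beta_{ij}T_j$ depends only on $Y_1,\dots,Y_{i-1}$. Define
$$\log E^+=\sum_i\Big[\gamma h_i(Y_i-x)-\tfrac{\gamma^2}2h_i(Y_i-x)^2\Big],$$
$$\log E^-=\sum_i\Big[-\delta h_i(Y_i-x')-\tfrac{\delta^2}2h_i(Y_i-x')^2\Big].$$
The first statistic is evidence against a level $\le x$, and the second against a level $\ge x'$. They cannot both be small.

**Lemma 5.2.** *Let $p\ge30$ and $n\ge4$, and let the cell have constant mean in $[x-d,x]\cup[x',x'+d]$. With probability at least $1-n^{-4}$,*
$$\frac{\log E^+}\gamma+\frac{\log E^-}\delta\ge\Big(1-\frac{27}p\Big)\frac{d^2\mathcal J(C;p^5d)}2-\frac{7\log n}p .$$

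Now let $P=\lceil\log n\rceil$. We use all $p\le10P$, all $\gamma$, and all $x,x'\in\omega\mathbb Z$, where $\omega=2^m$ and $|m|\le P^2$. At a level $\vartheta$,

- $E^+$ is *available* if $\vartheta\le x<x'\le\vartheta+P^3\omega$;
- $E^-$ is *available* if $\vartheta-P^3\omega\le x<x'\le\vartheta$.

The *mirror test* rejects $\vartheta$ if for some $0\le u<u'$ the counts $N_\pm=\#\{i\in C:u<\pm(Y_i-\vartheta)\le u'\}$ satisfy
$$(N_+-N_-)^2>8(N_++N_-)\log n .$$
Let $e_C(\vartheta)$ be the largest of the following numbers: $0$, the logarithms of the available statistics, and $\log n$ if the mirror test rejects. Let $B_c$ be $2$ plus the maximal number of available statistics, so that $B_c=O(P^{10})$.

**Proposition 5.3.** *This evidence satisfies (E1) for all independent errors with symmetric unimodal densities. In NUI it satisfies (E2) for signals of strength $s=(1+\varepsilon)s^*$.*

## 6 Conclusions and future work

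**Summary.** The number of change points is recoverable above the strength (3) and not below it. For vanishing jumps, a heterogeneous variance leaves the form of this threshold unchanged. It only changes the unit in which a jump is measured.

**Open issues and extensions.** In INF and NUI our sharp results concern vanishing jumps. For jumps of fixed size we expect large deviation exponents to replace the Fisher information.

The lower bound in NUI uses variances drawn independently from $G$. The upper bound also covers deterministic profiles, but a particular profile can be easier than its pooled information suggests, for instance if it varies slowly.

Our classes are defined by a minimal segment length. Exact conditions for signals that mix long weak segments with short strong ones remain open. Finally, we have made no attempt to tune the procedures for finite samples.

## Appendix A. Gaussian scale mixtures

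Let $\lambda=\lambda_J$. For $y>0$ define
$$w(y)=-\frac{\lambda'(y)}{y\lambda(y)},\qquad q=w^2\lambda,\qquad \iota(y)=y^2q(y),$$
so that $\mathcal J(J;r)=2\int_r^\infty\iota$.

**Lemma A.1.**

*(i) The functions $\lambda$, $w$ and $q$ are nonincreasing on $(0,\infty)$. With $v=y^2w(y)$, we have $\lambda(y/2)\ge e^{3v/8}\lambda(y)$.*

*(ii) $\mathcal J(J;r)\le3|J|/r^2$.*

*(iii) With $\tilde\iota(y)=\min\{yw(y),p/y\}^2\lambda(y)$, we have $\int_{2r}^\infty\iota\le(1+32/p^2)\int_r^\infty\tilde\iota$.*

*(iv) If all $\sigma_i\ge\sigma_{\min}\ge r$, then $\mathcal J(J;r)\ge(1-e(r/\sigma_{\min})^3)\,\mathcal J(J;0)$.*

*Proof.* (i) Write $\lambda(y)=\int e^{-ty^2/2}\nu(dt)$, where $t=\sigma^{-2}$. Then $w(y)$ is the mean of $t$ under the tilted measure, and its derivative in $y^2$ is minus half a variance. The last claim follows from $\int_{y/2}^yzw(z)\,dz\ge3v/8$.

(ii) By Cauchy–Schwarz,
$$\mathcal J(J;r)\le\sum_{i\in J}\mathbb E\big[\sigma_i^{-2}Z_i^2;\ \sigma_i|Z_i|>r\big]\le3|J|/r^2 .$$

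(iii) If $v\le p$, then $\iota(y)=\tilde\iota(y)$. If $v>p$, then $(y/2)^2w(y/2)>p/4$, so $\tilde\iota(y/2)\ge p^2e^{3v/8}\lambda(y)/(4y^2)$. Since $\iota(y)=v^2\lambda(y)/y^2$ and $v^2e^{-3v/8}\le4$, we get $\iota(y)\le16\,\tilde\iota(y/2)/p^2$. Now integrate.

(iv) We have $(w\lambda)(\sigma_{\min})\ge e^{-1/2}(w\lambda)(0)$, hence $q(\sigma_{\min})\ge q(0)/e$. Compare $\int_0^r\iota$ with $\int_0^{\sigma_{\min}}\iota$. ∎

## Appendix B. Proofs of Section 3

*Proof of Theorem 3.1.* Passing to subsequences, we may assume that $\log K/L$ converges and that the same term attains the maximum in (3) for all $n$. Let $N=\lfloor(n/\ell-1)/2\rfloor$, so that $\log N=L+O(1)$. Call the intervals $((2j-1)\ell,2j\ell]$, $1\le j\le N$, *slots*. A *bump* is a slot on which $t=1$, against the background $t=0$.

**Case 1: $\log K=o(L)$.** Compare the constant signal $t=0$ with one bump in a uniformly chosen slot. The likelihood ratio is $N^{-1}\sum_j\Lambda_j$, where the $\Lambda_j$ are i.i.d. with mean $1$ under the null.

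Truncate them to $\Lambda_j\mathbf 1\{\Lambda_j\le N^{1-\varepsilon/2}\}$. By (LR) the truncated variables have mean $1-o(1)$, and their average has variance at most $N^{-\varepsilon/2}$. So the likelihood ratio tends to $1$ in $L^1$. The values $K_0=0$ and $K_0=2$ cannot be distinguished, which gives the bound $1/2$.

**A counting bound.** Suppose that each of $N'$ disjoint blocks independently has law $Q_1$ with probability $\pi\le1/2$, and $Q_0$ otherwise. The laws may vary between blocks. Suppose that for each block there is a law $Q$ under which
$$\log(dQ/dQ_0)\le x_0\quad\text{and}\quad\log(dQ/dQ_1)\le x_1$$
hold jointly with probability at least $1/2$.

Given the data, the block types are independent, with posterior probabilities $\pi_j$. Put $V=\sum_j\pi_j(1-\pi_j)$. Then
$$\mathbb EV\ge\frac12\sum_j\int\min\{(1-\pi)\,dQ_0,\ \pi\,dQ_1\}\ge\frac{N'}8\min\{e^{-x_0},\pi e^{-x_1}\}.$$
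If this tends to infinity, then $V\to\infty$ in probability, because $V$ is a sum of independent terms in $[0,1]$.

The posterior characteristic function of the number of type-1 blocks has modulus at most $\exp(-V(1-\cos u))$. By Fourier inversion, every atom of this posterior is $O(V^{-1/2})$. Hence every estimator of that number is correct with probability tending to zero.

**Case 2: $\lim\log K/L>0$ and $s^*=\sqrt{2L}+\sqrt{2\log K}$.** Make each slot a bump with probability $\pi=K/(8N)\le1/2$. Then $K_0$ is twice the number of bumps, and the signal is admissible with probability tending to one.

Take $Q=P_\gamma^{\otimes\ell}$ with $\gamma=\sqrt L/(\sqrt L+\sqrt{\log K})$. By (LR) we may take
$$x_0=(1-\varepsilon)^2L+o(L),\qquad x_1=(1-\varepsilon)^2\log K+o(L).$$
The counting bound applies.

**Case 3: $s^*=4\sqrt{\log K}$.** Here again $\lim\log K/L>0$. Use $N'=\lfloor K/2\rfloor$ consecutive blocks of length $2\ell$, followed by one final segment, which has length at least $\ell$. Assign to these the reference values $t_0=0,2,0,2,\dots$ in turn.

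With probability $1/2$ a block is constant at $t_0$. Otherwise it equals $t_0-1/2$ on its first half and $t_0+1/2$ on its second. All jumps are at least $1$, and $K_0$ is $N'$ plus the number of split blocks, so $K_0\le K$.

Take $Q=P_{t_0-1/4}^{\otimes\ell}\otimes P_{t_0+1/4}^{\otimes\ell}$. By (LR) we may take
$$x_0=x_1=s^2/16+o(L)\le(1-\varepsilon)^2\log K+o(L).$$
The counting bound applies again. ∎

*Proof of Lemma 3.3.* Let $\tau_1<\dots<\tau_{K_0}$ be the true changes. Join $\tau_k$ to $\varsigma\in S$ if $|\varsigma-\tau_k|<\ell$. A point of $S$ has at most two neighbours. If it has two, they are consecutive changes and it lies strictly between them.

As $|S|<K_0$, there is an inclusion-minimal set of changes with fewer neighbours than elements, as in Hall's theorem. By minimality this set is connected through shared neighbours. So it has the form $\{\tau_i,\dots,\tau_j\}$, and for $i\le k<j$ the changes $\tau_k,\tau_{k+1}$ share a neighbour $\varsigma_k$. These $j-i$ points are distinct, so the set has no other neighbours.

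We therefore obtain adjacent disjoint pairs at $\tau_i,\dots,\tau_j$, with halves
$$a_i=\ell,\qquad b_k=\varsigma_k-\tau_k,\qquad a_{k+1}=\tau_{k+1}-\varsigma_k,\qquad b_j=\ell .$$
All halves have length at most $\ell$.

**Suppose $j>i$.** Put $x_k=b_k/\ell$ and $x_{i-1}=0$, so that $x_j=1$. Segments have length at least $\ell$, hence $a_k/\ell\ge1-x_{k-1}$ and
$$\min(a_k,b_k)/\ell\ge a_k/\ell+b_k/\ell-1\ge x_k-x_{k-1}.$$
Let $k_1$ be the first index with $x_{k_1}\ge1-1/M$. Let $k_0$ be the last index before $k_1$ with $x_{k_0}\le1/M$. For $k_0<k\le k_1$, both $a_k$ and $b_k$ exceed $\ell/M$.

If there are at least $M$ such indices, take the first $M$ pairs; then $\sum\min(a,b)\ge\ell$. Otherwise take all of them; telescoping gives $\sum\min(a,b)\ge(1-2/M)\ell$. Let $H$ be the union of the chosen pairs. Every pair has an end point in $S$, so (i) holds.

**Suppose $j=i$.** Let $H=(\tau_i-\ell,\ \min\{n,\tau_i+(2M+1)\ell\}]$. If its closure meets $S\cup\{0,n\}$, then (i) holds with the single pair at $\tau_i$. Otherwise $H$ has full length and lies in one $S$-segment. There are three possibilities.

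- The segment following $\tau_i$ has length at least $M\ell$. Take the pair at $\tau_i$ with halves $(\ell,M\ell)$.
- It is shorter, but the next segment has length at least $M\ell$. Take the pair at $\tau_{i+1}$ with halves $(\ell,M\ell)$.
- Both are shorter. Take the pairs with halves $(\ell,\ell)$ at $\tau_i$ and $\tau_{i+2}$.

The total weight is $M\ell/(M+1)$ in the first two cases and $\ell$ in the third. So (ii) holds. ∎

*Proof of Theorem 3.2.* Let $T$ be the true change set. Let $G_W$ be the sum of $e_C(\theta_k)$ over the complete cells $C\subset W$ that lie inside a true segment, where $k$ is that segment. By independence and (E1),
$$\mathbb P(G_W>z)\le B_c^{m_c}e^{-z}.$$
At scale $c$ there are at most $2m_cn/c$ windows, and at most $2m_c^2(K_0+2)$ of them touch $T$.

Let $\Omega$ be the event that, at all scales, $G_W\le z_c(K_0+2)$ for windows touching $T$ and $G_W\le z_c(n/c)$ for the others. A union bound gives
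$$\mathbb P(\Omega^c)\le\alpha\sum_cL_c^{-2}\le\alpha .$$
Since $R_W(T)\le G_W$, the pair $(T,K_0)$ passes at every scale on $\Omega$. This proves (a).

For (b), fix $M$ and $\zeta$, put $c=c(M)$, and work on the intersection of $\Omega$ with the event in (E2). We have $L_c=L+O(1)$ and $m_c\to\infty$. The assumptions give $z_c(x)=\log x+o(L)$.

Suppose that $(S,k)$ passes at scale $c$ with $k<K_0$. Take $H$ from Lemma 3.3, and let $W$ be the smallest union of cells containing $H$. As $c>\ell/(2M^2)$, it has at most $5M^3$ cells. So $W$ is a window for large $n$, and it touches $T$.

Let $\mathcal C$ be the set of complete cells contained in the halves of the pairs. Each half loses at most $2\ell/M^2$ indices in this way, and none if $c=1$. Using $ab/(a+b)\ge\min(a,b)/2$ in case (i), the total weight of the reduced pairs is at least
$$\tfrac12(1-4/M)\ell\ \text{ in case (i)},\qquad(1-4/M)\ell\ \text{ in case (ii)}.$$

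Choose parameters $\vartheta_U$ that nearly attain the infima in $R_W(S)$. Both halves of a pair lie in the same $S$-segment, so they receive the same parameter $\vartheta$. For the pair at $\tau_j$ with reduced halves $a,b$, Cauchy–Schwarz and $\rho_{j-1}+\rho_j\ge1$ give
$$a\,\rho_{j-1}(\vartheta)^2+b\,\rho_j(\vartheta)^2\ge ab/(a+b).$$
Apply (E2) to each cell of $\mathcal C$ and take Euclidean norms over $\mathcal C$. This gives
$$\sqrt{2R_W(S)}+\sqrt{2G_W}\ge s\sqrt{\text{total weight}/\ell}-\zeta\sqrt{5M^3L}.$$
We always have $G_W\le z_c(K+2)$. In case (i), $W$ touches $S$, so $R_W(S)\le z_c(K+2)$ too. In case (ii), $R_W(S)\le z_c(n/c)$, because $k+2\le K+1\le n/c$. Consequently
$$s\sqrt{1-4/M}\le\begin{cases}4\sqrt{\log K}+\zeta\sqrt{10M^3L}+o(\sqrt L)&\text{in case (i)},\\ \sqrt{2L}+\sqrt{2\log K}+\zeta\sqrt{5M^3L}+o(\sqrt L)&\text{in case (ii)}.\end{cases}$$
For $M$ large and then $\zeta$ small, both contradict $s=(1+\varepsilon)s^*$ for large $n$. Hence $\hat K\ge K_0$. ∎

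## Appendix C. Proofs of Section 4

*Proof of Proposition 4.1.* In HOM the log-likelihood ratio is normal, with mean $(t-t')^2s^2/2$ and variance $O(L)$. In INF, two Gaussian laws at Fisher distance $\varrho\to0$ have a log-likelihood ratio with mean $(1+o(1))\varrho^2/2$ and variance $O(\varrho^2)$. This is uniform, by affine invariance. Chebyshev's inequality gives (LR) in both cases.

For NUI, use the notation of Appendix A with $\lambda=f$, and write $I=I(G)=2\int_0^\infty\iota$. Let $0\le d\le\Delta$, $f_d=f(\cdot-d)$, $\Lambda=\log(f_d/f)$ and $D=\int f_d\Lambda$.

By reflection about $d/2$,
$$D=\tfrac12\int(f_d-f)\Lambda=\int_{d/2}^\infty\Big(\int_{|y-d|}^yzw(z)f(z)\,dz\Big)\Big(\int_{|y-d|}^yz'w(z')\,dz'\Big)dy .$$
By monotonicity, $w(z)f(z)w(z')\le q(\min(z,z'))$. For $z<z'$, the set of $y$ for which both points lie in $[|y-d|,y]$ has length at most $\min\{2z,(z+d-z')_+\}$. Therefore
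$$D\le\int_0^\infty z(z+d)q(z)\min(4zd,d^2)\,dz\le d^2\int_0^\infty\iota(z)\big(1+\min(4,d/z)\big)\,dz .$$
By (4), the right side is $(1+o(1))d^2I/2$.

Since $(\sqrt f)'(y)=-y\sqrt{q(y)}/2$ and $q$ is nonincreasing, we also have
$$H^2:=\int(\sqrt{f_d}-\sqrt f)^2\ge\frac{d^2}2\int_d^\infty(y-d)^2q(y)\,dy=(1-o(1))\,d^2I/4 .$$

The function $(a-b)\log(a/b)-4(\sqrt a-\sqrt b)^2$ is nonnegative. When $\log(a/b)>1$, it is at least a constant multiple of $a\log(a/b)$. Hence, under $f_d$,
$$\mathbb E[\Lambda;\Lambda>1]=O(D-2H^2)=o(d^2I).$$
Moreover, $D=\mathbb E[\Lambda-1+e^{-\Lambda}]\ge\mathbb E[\Lambda^2;\Lambda\le1]/3$.

Now sum over $\ell$ observations, recalling that $\ell\Delta^2I=s^2=O(L)$. The terms with $\Lambda>1$ contribute $o_{\mathbb P}(L)$. The others have total mean at most $\ell D$ and total variance $O(L)$. Taking $d=|t-t'|\Delta$ proves (LR). ∎

## Appendix D. Proofs of Section 5

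*Proof of Proposition 5.1.* In HOM, $\mathbb E\exp e_C=L_c^{1/2}$ at the true mean. Condition (E2) is the triangle inequality, with
$$\rho_k(\vartheta)=\min\{1,\sqrt\ell\,|\vartheta-\theta_k|/(s\sigma)\}.$$

In INF, at the true parameter, $(c-1)\mathrm{KL}$ is a sum of two independent terms. The first is at most $Z^2/2$ for a standard normal $Z$. The second is $(c-1)(u-1-\log u)/2$ with $u\sim\chi^2_{c-1}/(c-1)$, and by Chernoff's bound it exceeds $z$ with probability at most $2e^{-z}$. This gives $B_c=L_c^{1/2}\cdot2L_c$.

Put $\varrho=s/\sqrt\ell\to0$, and let $\operatorname{dist}$ be the Fisher distance. Uniformly in Gaussian laws $\hat\vartheta$ and $\vartheta$,
$$2\,\mathrm{KL}(\hat\vartheta\|\vartheta)\ge(1-o(1))\min\{\operatorname{dist}(\hat\vartheta,\vartheta),\varrho\}^2 .$$
Indeed, by affine invariance we may take $\hat\vartheta=\mathcal N(0,1)$. Near this point $2\,\mathrm{KL}\sim\operatorname{dist}^2$, and outside any neighbourhood KL is bounded away from zero.

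Apply this with $\hat\vartheta=\mathcal N(\bar Y_C,S_C^2)$, once to $\vartheta$ and once to $\theta_k$. Since $c(M)\to\infty$, the triangle inequality for $\min(\operatorname{dist},\varrho)$ gives (E2), with $\rho_k=\min\{1,\operatorname{dist}(\cdot,\theta_k)/\varrho\}$. ∎

*Proof of Lemma 5.2.* We have $u_j=p^{-1}(1+1/p)^{-j}$, so $u_j\le1/p$ and $\sum_ju_j^2\le1/p$. Also $0\le b_j\le1$.

The function $\sqrt{|T_j|}$ is Lipschitz with constant $p^2/r_j$, and $\gamma,\delta\ge1/p$. If $y-x$ and $y-x'$ have opposite signs, then $a_j(y)=0$. It follows that
$$a_j^2\le2p\,(p^2d/r_j)^2\,b_j\le u_j^2b_j .\tag{6}$$
Put $g_{ij}(\beta)=\beta a_j(Y_i)-\beta^2b_j(Y_i)/2$. The $T_j$ have disjoint supports and $T_j^2\le|T_j|$, so
$$\frac{\log E^+}\gamma+\frac{\log E^-}\delta\ge\sum_{i,j}g_{ij}(\beta_{ij}).\tag{7}$$

**Step 1: regret.** Fix $j$ and $\beta\in[0,u_j]$. Write
$$\nabla_i=g_{ij}'(\beta_{ij}),\qquad V_i=1+\sum_{i'\le i}b_j(Y_{i'}),\qquad D_i=(\beta_{ij}-\beta)^2 .$$
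By (6), $\nabla_i^2\le4u_j^2b_j(Y_i)$. Projection does not increase distances, so
$$g_{ij}(\beta)-g_{ij}(\beta_{ij})=\nabla_i(\beta-\beta_{ij})-\tfrac12b_j(Y_i)D_i\le\tfrac12(V_{i-1}D_i-V_iD_{i+1})+\frac{\nabla_i^2}{2V_i}.$$
The sum over $i$ is at most $u_j^2(1/2+2\log(1+n))$. Therefore, for any fixed $\beta_j\in[0,u_j]$,
$$\sum_{i,j}g_{ij}(\beta_{ij})\ge\sum_iW_i-\frac{3\log n}p,\qquad W_i:=\sum_jg_{ij}(\beta_j).\tag{8}$$

**Step 2: the comparator.** The reflection $y\mapsto x+x'-y$ preserves $a_j$ and exchanges $\gamma$ and $\delta$ in $b_j$. So we may assume that the mean is $x'+o$ with an offset $o\in[0,d]$. Let $\lambda=\lambda_C$, and choose
$$\beta_j=d\min\{r_{j-1}w(r_{j+2}),\ p/r_j\}\le u_j .$$
Put
$$\Lambda_j=\int_0^\infty T_j(y)\,[\lambda(y-d-o)+\lambda(y+o)]\,dy .$$
For $y$ in the support of $T_j$, all points within $2d$ of $y$ lie in $[r_{j-1},r_{j+2}]$. On this interval $-(\log\lambda)'\ge\beta_j/d$. Hence
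$$\sum_i\mathbb Ea_j(Y_i)=\int_0^\infty T_j(y)\big[\lambda(y-d-o)-\lambda(y-o)+\lambda(y+o)-\lambda(y+d+o)\big]dy\ge(1-e^{-\beta_j})\Lambda_j .$$
Monotonicity of $\lambda$ also gives $\sum_i\mathbb Eb_j(Y_i)\le\Lambda_j$. With $V=\sum_j\beta_j^2\Lambda_j$, we obtain
$$\sum_i\mathbb EW_i\ge(1-1/p)\,V/2 .$$

Next, $\Lambda_j\ge2(1-2/p)\lambda(r_{j+2})\,r_j/p$. The interval $[r_{j+2},r_{j+3}]$ has length $(1+1/p)^2r_j/p$, and on it
$$\tilde\iota\le(1+1/p)^8(\beta_j/d)^2\lambda(r_{j+2}).$$
Therefore $\beta_j^2\Lambda_j\ge2(1-12/p)\,d^2\int_{r_{j+2}}^{r_{j+3}}\tilde\iota$. Sum over $j$, and use Lemma A.1(iii) together with $2r_2\le p^5d$. This gives
$$V\ge(1-16/p)\,d^2\mathcal J(C;p^5d).\tag{9}$$

**Step 3: concentration.** Each $W_i$ has at most two nonzero terms. By (6),
$$|W_i|\le3/p^2,\qquad W_i^2\le5p^{-2}\sum_j\beta_j^2b_j(Y_i).$$
The $W_i$ are independent, and $e^y\le1+y+y^2$ for $|y|\le1$. Thus
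$$\mathbb E\exp\Big(-p\sum_iW_i\Big)\le\exp\big(-p(1-1/p)V/2+5V\big).$$
So with probability at least $1-n^{-4}$,
$$\sum_iW_i\ge(1-11/p)V/2-4(\log n)/p .$$
Combine this with (7), (8) and (9). ∎

**Lemma D.1.** *Let the cell have constant mean $\mu$, and suppose that $\Delta^2\mathcal J(C;\Delta/\eta_n)\ge c_0\log n$ for a fixed $c_0>0$. For large $n$, with probability at least $1-n^{-2}$, the mirror test rejects every $\vartheta$ with $|\vartheta-\mu|\ge\Delta\log n$.*

*Proof.* Assume $\mu=0$. Write $\lambda=\lambda_C$, both for the function and for the measure it defines. Put
$$D=\Delta\log n,\qquad R_j=2^j\Delta/\eta_n,\qquad I_j=\int_{R_j}^{2R_j}\iota,\qquad g_j=\min(R_j/2,D).$$
Let $A$ be the largest value of $g_j^2I_j$ among the $j\ge0$ with $R_j\le D\sqrt n$. Bounding the remaining terms by Lemma A.1(ii), we get
$$\frac{c_0\log n}{2\Delta^2}\le\sum_jI_j\le A\Big(\frac{6\eta_n^2}{\Delta^2}+\frac{\log n}{D^2}\Big)+\frac3{2D^2}.$$
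Hence $A/\log n\to\infty$.

Let $R$, $g$ and $I_*$ belong to a maximizing index. Put $v=R^2w(R)$, $U=(R/4,R/2]$ and $\chi=\min\{1,gv/(4R)\}$. By Lemma A.1(i),
$$\lambda(U+g)\le(1-\chi/2)\lambda(U),\qquad\lambda(U)\ge\tfrac R4e^{3v/8}\lambda(R),\qquad I_*\le4v^2\lambda(R)/R .$$
In both cases of the minimum defining $\chi$, these give $\chi^2\lambda(U)\ge A/256$. For $\chi=1$ we use $v^2e^{-3v/8}\le4$ and $g\le R/2$. Thus $\chi^2\lambda(U)/\log n\to\infty$.

Cut the line into $c$ intervals of $\lambda$-mass one. Apply Bernstein's inequality to all unions of consecutive ones, and sandwich an arbitrary interval between two such unions. With probability at least $1-n^{-2}$, the number of observations in every interval $U'$ then differs from $\lambda(U')$ by
$$O\big(\sqrt{\lambda(U')\log n}+\log n\big).$$

For $\vartheta\le-D$, the mirror image of $U$ about $\vartheta$ has mass $\lambda(U+2|\vartheta|)\le\lambda(U+g)$. So for large $n$,
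$$N_+-N_-\ge\chi\lambda(U)/4,\qquad N_++N_-\le3\lambda(U),$$
and the test rejects. The case $\vartheta\ge D$ is symmetric. ∎

*Proof of Proposition 5.3.* **(E1).** Let $h$ be odd and nonnegative on $(0,\infty)$. Let $X$ have a symmetric unimodal density with centre at most $0$, so that its density at $y>0$ is at most its density at $-y$. Since $\cosh t\le e^{t^2/2}$,
$$\mathbb E\,e^{h(X)-h(X)^2/2}=\mathbb E\big[e^{-h(X)^2/2}\big(\cosh h(X)+\sinh h(X)\big)\big]\le1 .$$
Conditioning successively, every statistic available at the true level has expectation at most $1$.

At the true level, given the absolute residuals, the signs are independent and fair. The mirror test examines at most $n^2$ nonempty index sets. By Hoeffding's inequality, it rejects with probability at most $2n^{-2}\le1/n$. Bounding the maximum defining $\exp e_C$ by a sum proves (E1).

**(E2).** Condition (2) and Lemma A.1(ii) give $s^2\le3\ell\eta_n^2$. So $\ell\to\infty$, and for large $n$ we have $\ell/(2M^2)<c\le\ell/M^2$ and $c\ge\eta_n\ell$.

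Put $t=s^2c/\ell$. Since $\sqrt{2L}\le s\le5\sqrt L$, we have $L/M^2\le t\le\log n$. Take
$$\rho_k(\vartheta)=\min\{1,|\vartheta-\theta_k|/\Delta_k\}.$$
Each jump is at least as large as the $\Delta_k$ on both of its sides, so $\rho_{k-1}+\rho_k\ge1$.

Fix a cell in segment $k$, and write $\mu=\theta_k$, $\Delta=\Delta_k$ and $\rho=\rho_k(\vartheta)$. By (2), $\Delta^2\mathcal J(C;\Delta/\eta_n)\ge t$.

If $|\vartheta-\mu|\ge\Delta\log n$, then Lemma D.1 gives $\sqrt{2e_C(\vartheta)}\ge\sqrt{2\log n}\ge\sqrt t$, as required.

For the remaining $\vartheta$, fix $p\ge30$ and let $\omega$ be the power of two in $(\Delta/(2p),\Delta/p]$. By symmetry assume $\vartheta<\mu$. If $\rho\le3/p$, the bound (10) below is trivial, so let $\rho>3/p$.

Let $x'$ be the largest point of $\omega\mathbb Z$ not above $\mu$. Let $x$ be the smallest point of $\omega\mathbb Z$ not below $\max(\vartheta,\mu-\Delta)$. Then
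$$\omega\le(\rho-2/p)\Delta\le d\le\Delta,\qquad 0\le\mu-x'\le d .$$
For large $n$, $E^+$ is available at $\vartheta$, $E^-$ is available at $\mu$, and $p^5d\le\Delta/\eta_n$. Lemma 5.2 therefore gives, for every $\gamma$,
$$\frac{e_C(\vartheta)}\gamma+\frac{e_C(\mu)}{1-\gamma}\ge\Big(1-\frac{27}p\Big)\frac{t(\rho-2/p)^2}2-\frac{7\log n}p .$$
Only $O(p^2)$ triples $(x,x',\gamma)$ occur per cell. So these bounds, and Lemma D.1, hold for all cells and all $\vartheta$ with probability $1-O(1/n)$.

The infimum of the left side over $\gamma\in(0,1)$ is $(\sqrt{e_C(\vartheta)}+\sqrt{e_C(\mu)})^2$. Rounding the smaller of the two optimal weights up to the grid loses at most a factor $(1-2/p)^{-1}$. Since $t\le\log n$, we conclude that
$$\sqrt{2e_C(\vartheta)}+\sqrt{2e_C(\mu)}\ge\sqrt t\,\rho-C_0\sqrt{(\log n)/p}\tag{10}$$
with an absolute constant $C_0$. As $\log n=O(L)$ and $p$ is arbitrary, this is (E2). Finally, $\log B_c=O(\log\log n)=O(\log L)$, as Theorem 3.2 requires. ∎
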